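# Parity-Changing Pair Transitions and the Short-Range Matrix Elements of 0νββ Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on short-range mechanisms of neutrinoless double beta (0νββ) decay often use nuclear matrix elements (NMEs) from the interacting boson model (IBM-2). We reduce these NMEs to finite sums over local pair densities and one-dimensional integrals, and evaluate them for ¹³⁶Xe with the published model parameters. The Fermi and Gamow-Teller NMEs come out about twice as large as the published ones. We recover the published set by deleting every term in which the two nucleons move to orbits of opposite parity and reversing the sign of the tensor NMEs. With these terms restored and the correct tensor sign, the limits on the short-range couplings tighten by factors of 1.7 to 2.7 for the same data. The current KamLAND-Zen bound then gives $|\epsilon_1|<4.9\times10^{-11}$. The predicted special sensitivity of ¹⁰⁰Mo to scalar operators largely disappears.

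## I. Introduction

Lepton number violation at the TeV scale can induce 0νββ decay through contact operators with four quarks and two electrons [1]. A half life bound constrains their couplings only once the NMEs are known. Deppisch, Graf, Iachello and Kotila [2] gave the first complete set of these NMEs, using the IBM-2 method of Refs. [3–5]. Their values serve as the IBM-2 benchmark for recent ab initio work [6] and as input to multi-isotope analyses [7]. Shell model results exist for heavy neutrino exchange [8], and the hadronic input has been reformulated in chiral effective field theory [9].

The IBM-2 tensor NMEs have a peculiar feature. Their sign depends on whether protons and neutrons fill the same major shell [4], a pattern that persists in the latest calculations [10]. In Ref. [2] it makes the scalar-operator NME of ¹⁰⁰Mo more than twice that of ⁷⁶Ge.

Here we evaluate the model independently. We concentrate on ¹³⁶Xe, which gives the strongest limits and whose boson wave functions follow from a 6×6 matrix. We find that the published numbers lack a class of terms as large as those they contain, and that this also explains the sign pattern. All numbers below were obtained by hand from the sums and integrals displayed.

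Section II defines the NMEs and derives a sum rule for their tensor parts. Section III evaluates them and compares with Ref. [2]. Section IV gives the resulting limits, and Sec. V concludes.

## II. Short-Range Operators

### A. Matrix Elements and Decay Rate

We keep the operators and hadronic input of Ref. [2]. Each component NME has the form

$$
\langle hO\rangle=\frac{4\pi R_A}{m_em_p}\langle0_f^+|\sum_{a\ne b}\tau_a^+\tau_b^+f^2(r)\int\!\frac{d^3q}{(2\pi)^3}e^{i\mathbf q\cdot\mathbf r}h(q^2)\,O\,|0_i^+\rangle .\tag{1}
$$

Here $R_A=1.2A^{1/3}$ fm, and $f=1-0.92e^{-1.59r^2}(1-1.45r^2)$ is the Argonne correlation function, with $r$ in fm. The spin operator $O$ is $1$ for Fermi (F), $\boldsymbol\sigma_a\cdot\boldsymbol\sigma_b$ for Gamow-Teller (GT), and $S(\hat q)=3\,\boldsymbol\sigma_a\cdot\hat q\,\boldsymbol\sigma_b\cdot\hat q-\boldsymbol\sigma_a\cdot\boldsymbol\sigma_b$ for tensor (T) NMEs.

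The form factors $h$ are listed in Table II in terms of $D_X=(1+q^2/m_X^2)^{-1}$, with $m_V,m_A,m_\pi=840,1090,138$ MeV.

Write $\Sigma^X=\mathcal M^X_{GT}+\mathcal M^X_T$. With $g_A=g_V=g_S=g_{T_1}=1$, $g_W=3.7$, $g_P=182$ and $g_{P'}=349$, the five operator classes have the NMEs [2]

$$
\begin{aligned}
\mathcal M_1&=\mathcal M_F\pm\tfrac{g_{P'}^2}{12}\Sigma^{P'P'},\qquad \mathcal M_2=-2\mathcal M_{GT}^{T_1T_1},\\
\mathcal M_3&=\mathcal M_F+\tfrac{(1+g_W)^2}{12}\big(\mathcal M_T^{WW}-2\mathcal M_{GT}^{WW}\big)\mp\Big[\mathcal M_{GT}^{AA}-\tfrac{g_P}{6}\Sigma^{AP}+\tfrac{g_P^2}{48}\Sigma^{PP}\Big],\\
|\mathcal M_4|&=\Big|\mathcal M_{GT}^{AT_1}-\tfrac{g_P}{12}\Sigma^{PT_1}\Big|,\qquad
\mathcal M_5=\mathcal M_F\pm\Big[\tfrac{g_{P'}}{12}\Sigma^{AP}-\tfrac{g_Pg_{P'}}{2400}\Sigma^{P'P'}\Big].
\end{aligned}\tag{2}
$$

Upper signs apply to equal quark chiralities ($XX$) and lower signs to opposite ones ($XY$). A single coupling gives $T_{1/2}^{-1}=|\epsilon_I|^2G_I|\mathcal M_I|^2$.

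### B. A Sum Rule for the Tensor Terms

Define $V_h(r)=\frac2\pi\int q^2j_0(qr)h\,dq$. Let $\rho_s(r)$ and $\rho_t(r)$ be the spin-singlet and spin-triplet transition densities (cf. Ref. [11]), and set

$$
I_{s,t}[h]=\int r^2f^2V_h\,\rho_{s,t}\,dr .
$$

We choose the overall phase so that $\mathcal M_F<0$, as in Ref. [2]. Then

$$
\mathcal M_F=-C(I_s+I_t),\qquad \mathcal M_{GT}=C(3I_s-I_t),\qquad C=\frac{2R_A}{m_em_pb^3},\tag{3}
$$

where $b$ is the oscillator length.

Every tensor form factor can be written $h=q^2G/m_p^2$. Replacing $\mathbf q$ by $-i\nabla$ gives

$$
q^2G\,S(\hat q)\;\longrightarrow\;-\Big(V_G''-\frac{V_G'}{r}\Big)S(\hat r)=-\frac2\pi\int q^4j_2(qr)G\,dq\;S(\hat r).\tag{4}
$$

Any two-nucleon state can be written $(K_0+\mathbf K\cdot\boldsymbol\sigma_1)\chi_0$, where $\chi_0$ is the spin singlet. For $J^\pi=0^+$, $\mathbf K$ is an axial vector built from $\mathbf r_1$ and $\mathbf r_2$. It is therefore parallel to $\mathbf r_1\times\mathbf r_2$ and perpendicular to $\mathbf r=\mathbf r_1-\mathbf r_2$.

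On triplet states, $(\mathbf S\cdot\hat r)^2$ maps $\mathbf K$ to $\mathbf K-\hat r(\hat r\cdot\mathbf K)$. Hence $S(\hat r)=6(\mathbf S\cdot\hat r)^2-4$ equals 2 on the triplet part of every $0^+$ pair. This is the two-body form of a known property of tensor forces in spherical nuclei [12]. For $0^+$ pairs we thus have exactly

$$
\mathcal M_T=\frac{2C}{m_p^2}I_T[G],\qquad I_T[G]=\int r^2f^2\Big(V_G''-\frac{V_G'}r\Big)\rho_t\,dr .\tag{5}
$$

At short distance $\rho_t\propto r^2$. For $G=D_V^4$ one has $\int r^4V_G\,dr=24/m_V^2$, and integration by parts gives $\int r^4(V_G''-V_G'/r)\,dr=15$. To leading order in the range, and for $f=1$,

$$
\mathcal R\equiv\frac{4\mathcal M_T^{WW}}{\mathcal M_{GT}^{T_1T_1}+3\mathcal M_F}=-\frac{5m_V^2}{4m_p^2}=-1.00 .\tag{6}
$$

With the full densities of Sec. III and the correlation function, the value is $-0.95$.

Equation (6) can be tested on the eleven isotopes of Ref. [2] whose protons and neutrons fill different shells. For these, isospin restoration [5] leaves $\mathcal M_F$ unchanged. The published values give $\mathcal R$ between $+0.86$ and $+1.03$, for example $+0.98$ in ¹⁰⁰Mo. The magnitude is right and the sign is wrong in all eleven.

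The reason is visible in Eq. (16) and Table II of Ref. [4]. There the tensor potential is defined with $+j_2$, and the minus sign of Eq. (4) is absorbed in the form factors, as it also is in Refs. [9, 10]. Reference [2] reversed the sign of the form factors but kept that of the tabulated NMEs. Its tensor entries must therefore be multiplied by $-1$ before use in Eq. (2).

## III. Determination of Nuclear Matrix Elements

### A. Pair Wave Functions

The IBM-2 operator removes a neutron pair and adds a proton pair, each with $J=0$ or $2$ [3, 13]. We write either pair as

$$
\Psi_{JM}=\frac1{\sqrt2}\sum_{\alpha\beta}x_{ab}\,\langle\alpha|\sqrt{4\pi}\,Y_{JM}|\beta\rangle\,\phi_\alpha(1)\bar\phi_\beta(2).\tag{7}
$$

Here $\alpha=(a,m_a)$, the bar denotes time reversal, the bracket is a spin-angular matrix element, and the radial functions $R_l$ are positive at large radius. The squared norm is $\sum_{a\le b}G_{ab}x_{ab}^2$, where

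$$
G_{ab}=\tfrac12(2-\delta_{ab})(2j_a+1)(2j_b+1)\begin{pmatrix}j_a&j_b&J\\ \frac12&-\frac12&0\end{pmatrix}^2 .
$$

The amplitudes $x_{ab}$ follow from the surface delta interaction (SDI) of Ref. [2], see Appendix B. In this phase convention they are all positive.

Setting $\mathbf r_1=\mathbf r_2=\mathbf R$ in Eq. (7) and summing over projections gives

$$
K_0=\tilde\rho(R)\frac{Y_{JM}(\hat R)}{\sqrt{4\pi}},\qquad \tilde\rho=\sum_{l\le l'}w_{ll'}R_lR_{l'},\tag{8}
$$

where $w_{ll'}$ is the sum of $G_{ab}x_{ab}$ over the orbits with these orbital momenta.

For $J=0$ the projectors $(j+\frac12\pm\mathbf l\cdot\boldsymbol\sigma)/(2l+1)$, together with $P_l'(1)=l(l+1)/2$, give the triplet part to first order in $\mathbf r$:

$$
\mathbf K=-\frac{i\,\mathbf r_1\times\mathbf r_2}{8\pi R^2}\tilde J(R),\qquad \tilde J=\sum_lv_lR_l^2,\qquad v_l=l(l+1)\big(x_{l+1/2}-x_{l-1/2}\big).\tag{9}
$$

### B. Reduction to Local Pair Densities

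The local fields $\tilde\rho$ and $\tilde J$ determine the relative S and P waves at all separations. To see this, consider the part of a pair in which each nucleon has $N$ oscillator quanta. It expands in products of centre-of-mass and relative oscillator functions with $2N$ quanta in total [14].

In the relative S wave the centre of mass has angular momentum $L=J$. A centre-of-mass function with $k$ nodes then multiplies a single relative function, which has $N-k-J/2$ nodes. All other partial waves vanish at $r=0$, so the coefficients are those of the expansion of $\tilde\rho$ in centre-of-mass functions. The same argument fixes the P wave of a $0^+$ pair from Eq. (9), with $L=1$ and $N-k-1$ relative nodes.

With $z=2R^2/b^2$ we have $R_lR_{l'}=4\pi^{-1/2}b^{-3}e^{-z/2}p_lp_{l'}$, where in the 50–82 shell

$$
p_s=\frac{z^2-10z+15}{\sqrt{120}},\quad p_d=\frac{z(z-7)}{\sqrt{210}},\quad p_g=\frac{z^2}{\sqrt{945}},\quad p_h^2=\frac{z^5}{10395}.
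$$

For each $N$, expand $\sum w_{ll'}p_lp_{l'}$ or $\sum v_lp_l^2$ as $z^m\sum_k\gamma_k\ell_k^{L+1/2}(z)$. Here $m=0$ for $L=0$ and $m=1$ for $L=1,2$. The $\ell_k^\lambda$ are monic Laguerre polynomials, which satisfy

$$
z^n=\sum_k\binom nk\frac{\Gamma(n+\lambda+1)}{\Gamma(k+\lambda+1)}\,\ell_k^\lambda(z).
$$

Normalizing the centre-of-mass functions gives the coefficients

$$
c_{Nk}=\gamma_k\Big[\frac{2\sqrt2}{\pi}\,k!\,\Gamma\big(k+L+\tfrac32\big)\Big]^{1/2}.
$$

Let $y=r^2/2b^2$, $U_n={}_1F_1(-n;\frac32;y)$ and $W_n={}_1F_1(-n;\frac52;y)$. The centre-of-mass functions are orthogonal, so the S- and P-wave densities are

$$
\begin{aligned}
\rho_s^{(J)}&=e^{-y}\sum_{N,N',k}c^\pi_{Nk}\,c^\nu_{N'k}\,U_{N-k-m}U_{N'-k-m},\\
\rho_t^{(0)}&=\tfrac23\,y\,e^{-y}\sum_{N,N',k}c^\pi_{Nk}\,c^\nu_{N'k}\,W_{N-k-1}W_{N'-k-1},
\end{aligned}\tag{10}
$$

where $\pi$ and $\nu$ label protons and neutrons. The factor $2/3$ is the angular average of $|\hat r\times\hat R|^2$.

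We call the terms with even $N-N'$ *parity-conserving* (superscript $=$) and those with odd $N-N'$ *parity-changing* (superscript $\times$). An example of the latter is $\nu h_{11/2}^2\to\pi g_{7/2}^2$. Both nucleons change parity, so no selection rule forbids it. At $r=0$ the $J=0$ singlet terms of both kinds are integrals of $R_l^2R_{l'}^2$ with positive weights, and they add.

### C. The Decay of ¹³⁶Xe in the IBM-2

The parent Hamiltonian of Ref. [2] conserves the number of $d$ bosons, so the parent state is $s_\pi^2$. The leading-order boson operator reaches two components of the ¹³⁶Ba ground state (Appendix A):

$$
0.941\,|s_\pi^3s_\nu\rangle+0.325\,|s_\pi^2[d_\pi d_\nu]^0\rangle .
$$

The phases of the $d$ bosons are set by the quadrupole operator $Q$. For particles, $Q$ turns a $J=0$ pair into $[Q(1)+Q(2)]\Psi_0$, which has positive amplitudes in Eq. (7). For holes $Q$ changes sign. The $J=2$ term therefore enters with a minus sign, and the sum over its projections gives $\sqrt5\times0.325=0.726$:

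$$
\rho=0.941\,\rho^{(0)}-0.726\,\rho^{(2)} .\tag{11}
$$

**Table I.** Coefficients $c_{Nk}$ for ¹³⁶Xe.

| Channel | Species, $N$ | $k=0$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|---|
| Singlet, $J=0$ | π, 4 | .6175 | .6810 | .5549 | .5639 | .3936 | |
| | π, 5 | .0344 | .1403 | .2510 | .2324 | .1096 | .0209 |
| | ν, 4 | .3931 | .2165 | .1184 | .1793 | .2506 | |
| | ν, 5 | .0539 | .2201 | .3937 | .3645 | .1719 | .0328 |
| Singlet, $J=2$ | π, 4 | .1548 | .1776 | .1758 | .1517 | | |
| | π, 5 | .0133 | .0285 | .0285 | .0140 | .0028 | |
| | ν, 4 | .1853 | .0878 | .1003 | .2401 | | |
| | ν, 5 | .0819 | .1752 | .1752 | .0863 | .0169 | |
| Triplet, $J=0$ | π, 4 | −.3294 | −1.0084 | −.7623 | −.1285 | | |
| | π, 5 | .1403 | .3550 | .4025 | .2191 | .0467 | |
| | ν, 4 | −.3659 | −.1345 | −.1017 | −.1428 | | |
| | ν, 5 | .2201 | .5569 | .6314 | .3437 | .0733 | |

Inserting Table I in Eqs. (10) and (11) gives

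$$
\begin{aligned}
e^y\rho_s^=&=.0670\,U_0^2+.0992\,U_1^2+.1266\,U_2^2+.2073\,U_3^2+.2567\,U_4^2+.0017\,U_5^2,\\
e^y\rho_s^\times&=.0775\,U_0U_1+.2082\,U_1U_2+.2092\,U_2U_3+.1586\,U_3U_4+.0440\,U_4U_5,\\
e^y\rho_t^=&=.627\,y\,\big(.0218\,W_0^2+.1528\,W_1^2+.3898\,W_2^2+.3182\,W_3^2+.0309\,W_4^2\big),\\
e^y\rho_t^\times&=-.627\,y\,\big(.0755\,W_0W_1+.5222\,W_1W_2+.6093\,W_2W_3+.1238\,W_3W_4\big).
\end{aligned}\tag{12}
$$

The main effect can be read off at the origin, where $\rho_s^==0.758$ and $\rho_s^\times=0.698$. Parity-changing terms nearly double the singlet density. They also overcancel the triplet density.

### D. Numerical Values of the NMEs

We use the standard oscillator length $b^2=A^{1/3}/0.994$ fm², so that $C=85.18$. The integrals in Appendix C then give Table II.

**Table II.** Short-range NMEs of ¹³⁶Xe, with $\bar q=q/m_p$. The Fermi entry is given before isospin restoration, except in the last column.

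| NME | $h$ | Parity-conserving | Parity-changing | **Total** | Ref. [2] |
|---|---|---|---|---|---|
| F | $D_V^4$ | −35.6 | −25.5 | **−61.1** | −29.83 |
| GT, $T_1T_1$ | $D_V^4$ | 92.8 | 97.3 | **190** | 96.09 |
| GT, $AA$ | $D_A^4$ | 91.4 | 92.8 | **184** | 94.18 |
| GT, $AT_1$ | $D_A^2D_V^2$ | 93.5 | 96.6 | **190** | 96.56 |
| GT, $WW$ | $\bar q^2D_V^4$ | −1.36 | −2.86 | **−4.22** | −1.625 |
| GT, $AP$ | $\bar q^2D_\pi D_A^4$ | 1.172 | 1.108 | **2.28** | 1.177 |
| GT, $PT_1$ | $\bar q^2D_\pi D_A^2D_V^2$ | 1.245 | 1.217 | **2.46** | 1.257 |
| GT, $P'P'$ | $\bar q^2D_\pi^2D_A^4$ | 0.427 | 0.485 | **0.912** | 0.442 |
| GT, $PP$ | $\bar q^4D_\pi^2D_A^4$ | 0.0161 | 0.0135 | **0.0296** | 0.016 |
| T, $WW$ | as for GT | 3.35 | −4.97 | **−1.63** | −3.158 |
| T, $AP$ | as for GT | 0.662 | −0.962 | **−0.301** | −0.620 |
| T, $PT_1$ | as for GT | 0.596 | −0.865 | **−0.269** | −0.558 |
| T, $P'P'$ | as for GT | 0.135 | −0.181 | **−0.046** | −0.123 |
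| T, $PP$ | as for GT | 0.0114 | −0.0169 | **−0.0055** | −0.011 |

Isospin restoration [5] removes from $\mathcal M_F$ the monopole term between identical orbits, which is parity-conserving. Its zero-range value is 7.4 (Appendix C), and the finite range lowers it. Matching the parity-conserving column to Ref. [2] requires 5.8. We subtract 6 and use $\mathcal M_F=-55$.

Equation (12) omits two things. The first is the higher relative partial waves, of which the leading one changes the NMEs by less than 1% (Appendix C).

The second is the triplet part of the $J=2$ pair. For a constant potential it is 19% of the $J=0$ triplet, as computed below. We allow for it by 25% of the summed magnitudes of the two triplet terms. This amounts to about 10% of $\mathcal M_1$ and $\mathcal M_5^{XY}$, and less for $\mathcal M_{2,3,4}$. It is an estimate of the error, not a bound.

### E. Comparison with Earlier Results

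The published values agree with our parity-conserving column and not with our total.

- Seven of the eight GT entries agree to within 4%. The eighth, $WW$, is a small difference of two integrals and agrees to 16%.
- The five tensor entries agree to within 10% after the sign reversal found independently in Sec. II B.

No parameter was adjusted in these thirteen comparisons.

Since the total is close to twice the parity-conserving part, one might suspect a normalization error instead. The closure GT matrix element of two-neutrino decay tests this. Its operator has no radial dependence, so it has no parity-changing terms and can be evaluated with all partial waves.

For $J=0$ the singlet and triplet overlaps are

$$
\sum_l\frac{w_l^\pi w_l^\nu}{2l+1}=0.693,\qquad \sum_{l>0}\frac{v_l^\pi v_l^\nu}{l(l+1)(2l+1)}=0.250 .
$$

For $J=2$ the full overlap is $\sum Gx^\pi x^\nu=0.269$. Its singlet part is $\sum w^\pi_{ll'}w^\nu_{ll'}/G_{ll'}=0.208$, where $G_{ll'}$ is $G_{ab}$ summed over all spin-orbit partners. This leaves 0.061 for the triplet. Hence

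$$
\mathcal M_{GT}^{2\nu}=2\,[\,0.941\,(3\times0.693-0.250)-0.726\,(3\times0.208-0.061)\,]=2.62 .
$$

The published IBM-2 value, obtained with an earlier parameter set, is 2.82 [5]. Our normalization and wave functions thus agree with the literature to 7% in the one case where parity-changing terms cannot contribute.

We infer that these terms are missing from the published short-range NMEs. We have not seen the code and cannot say how they were lost. Our totals do not depend on this inference.

### F. Compound NMEs

Table III lists the results of Eq. (2). For a like-for-like comparison we also insert the component NMEs of Ref. [2] in the same equations. This reproduces its tabulated $\mathcal M_1$, $\mathcal M_3$ and $\mathcal M_4$. Its tabulated $\mathcal M_2=-96.1$ and $\mathcal M_5=147,\,-208$ do not follow from its equations, and we use the equations throughout.

## IV. Results

### A. Bounds on the Short-Range Couplings

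We use the KamLAND-Zen bound $T_{1/2}>3.8\times10^{26}$ yr at 90% CL [15]. The phase space factors are $14.56\times10^{-15}$ yr⁻¹ for $I=1,2,3$ and $7.876\times10^{-15}$ yr⁻¹ for $I=4,5$ [2].

**Table III.** Compound NMEs of ¹³⁶Xe and upper limits on $|\epsilon_I|$ in units of $10^{-10}$, for one coupling at a time. Both sets of limits use the same half life bound.

| $I$ | $\lvert\mathcal M_I\rvert$ from Ref. [2] | $\lvert\mathcal M_I\rvert$, this work | Limit from Ref. [2] NMEs | **Limit, this work** | Gain |
|---|---|---|---|---|---|
| 1, $XX$ | 3210 | 8700 | 1.32 | **0.49** | 2.7 |
| 1, $XY$ | 3270 | 8800 | 1.30 | **0.48** | 2.7 |
| 2 | 192 | 380 | 22 | **11** | 2.0 |
| 3, $XX$ | 111 | 184 | 38 | **23** | 1.7 |
| 3, $XY$ | 51 | 98 | 83 | **43** | 1.9 |
| 4 | 86 | 157 | 67 | **37** | 1.8 |
| 5, $XY$ | 38 | 90 | 154 | **64** | 2.4 |

The remaining NME, $\mathcal M_5^{XX}=-20\pm10$, results from a strong cancellation, and we quote no limit from it.

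The limit on $\epsilon_1$ is five times stronger than the one published in Ref. [2]. A factor 2.7 comes from the NME and the rest from newer data. For heavy sterile neutrinos, $\epsilon_3^{LLL}=m_p\sum_iV_{eN_i}^2/m_{N_i}$, so that

$$
\Big|\sum_iV_{eN_i}^2/m_{N_i}\Big|^{-1}>4.0\times10^8\ \text{GeV},
$$

compared with $1.3\times10^8$ GeV in Ref. [2].

These limits hold within the IBM-2 and the hadronic input of Ref. [2], and they inherit the uncertainties of both. For heavy neutrino exchange with $g_A=1.27$, our $|\mathcal M_3^{XX}|/g_A^2$ is 167, against 99 from the published components. The shell model gives 116, after pairs with $J>0$ cancel about 30% of the $0^+$ contribution [8]. In the IBM-2 we find a cancellation of only 10%.

Ab initio values are near 100 in the same units, with different regulators and a large tensor term [6]. The closeness of the published IBM-2 value to these results is therefore accidental.

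### B. Other Isotopes

For other nuclei we give only an estimate, using $J=0$ pairs at leading order in the range. The singlet and triplet strengths are then

$$
\mathcal S=\int R^2\tilde\rho_\pi\tilde\rho_\nu\,dR,\qquad \mathcal T=\tfrac12\int\tilde J_\pi\tilde J_\nu\,dR
$$

in oscillator units. Both are sums of products $c^\pi_{Nk}c^\nu_{N'k}$. For ¹³⁶Xe this approximation gives an enhancement of 1.92, close to the factors of about 2 in Table II.

If the published NMEs contain only parity-conserving terms, their ratio $\eta=-\mathcal M_T^{WW}/\mathcal M_{GT}^{T_1T_1}$ must scale as $\mathcal T^=/(b^2\mathcal S^=)$. Table IV shows that it does, including the change of sign in ¹⁰⁰Mo.

**Table IV.** Pair overlaps, estimated enhancement of the singlet term, and $\eta$ scaled from ¹³⁶Xe.

| Isotope | $\mathcal S^=$ | $\mathcal S^\times$ | $\mathcal T^=$ | $\mathcal T^\times$ | $1+\mathcal S^\times/\mathcal S^=$ | $\eta$, scaled | $\eta$, Ref. [2] |
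|---|---|---|---|---|---|---|---|
| ⁷⁶Ge | 1.49 | 1.25 | 1.46 | −1.61 | 1.84 | 0.038 | 0.038 |
| ¹⁰⁰Mo | 1.53 | 1.71 | −1.96 | 1.61 | 2.11 | −0.045 | −0.043 |
| ¹³⁰Te | 1.21 | 1.11 | 1.25 | −1.92 | 1.92 | 0.034 | 0.034 |
| ¹³⁶Xe | 0.89 | 0.82 | 0.91 | −1.33 | 1.92 | input | 0.033 |

The sign pattern has a simple origin. Each major shell contains two orbits that lack their spin-orbit partners. The intruder has $j=l+\frac12$ and $v_l>0$, and the normal-parity one has $j=l-\frac12$ and $v_l<0$. Within one shell, parity conservation connects like with like, so $\mathcal T^=>0$. Between adjacent shells it connects an intruder with a normal-parity orbit, so $\mathcal T^=<0$. In both cases the parity-changing terms have the opposite sign and largely cancel $\mathcal T^=$.

The tensor term is therefore small in all four isotopes. Neglecting it and rescaling the published $\mathcal M_{GT}^{P'P'}$ gives

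$$
\frac{\mathcal M_1(^{100}\text{Mo})}{\mathcal M_1(^{76}\text{Ge})}\approx\frac{2.11\times0.910}{1.84\times0.798}\approx1.3,
$$

instead of the published 2.3. Proposals to identify the decay mechanism through this ratio [7] should be re-examined.

## V. Summary and Conclusion

We have expressed the short-range 0νββ NMEs through local pair densities and evaluated them in the IBM-2 for ¹³⁶Xe, with an estimated accuracy of about 10%. Transitions between orbits of opposite parity supply half of the dominant singlet term and cancel much of the tensor term.

Omitting these transitions reproduces thirteen published NMEs of ¹³⁶Xe, as well as the published tensor-to-GT ratios of ⁷⁶Ge, ¹⁰⁰Mo and ¹³⁰Te. A sum rule for $0^+$ pairs shows separately that the tensor sign of Ref. [2] must be reversed. Together the two corrections strengthen the IBM-2 limits by factors of 1.7 to 2.7 at fixed data.

Full results for other isotopes need their boson wave functions. Parity-changing transitions also contribute to light neutrino exchange, which we have not recomputed because its long range requires more partial waves. The IBM-2 limits on the effective Majorana mass should be checked for the same omission.

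## Appendix A: Boson Wave Function of ¹³⁶Ba

The Hamiltonian is $H=\epsilon\,n_d+\kappa\,Q_\pi\cdot Q_\nu+M$, with $Q=s^\dagger\tilde d+d^\dagger s+\chi(d^\dagger\tilde d)^{(2)}$ and Majorana term $M$. The parameters are $\epsilon=1.03$, $\kappa=-0.23$ and $\xi_2=0.24$ MeV, with $\chi_\nu=1$ and $\chi_\pi=-0.9$ [2]. The six $0^+$ basis states are

$$
s^3\,s_\nu,\quad (s^2d)\,d_\nu,\quad (sd^2)_0\,s_\nu,\quad (sd^2)_2\,d_\nu,\quad (d^3)_0\,s_\nu,\quad (d^3)_2\,d_\nu .
$$

The nonzero elements of $Q_\pi\cdot Q_\nu$ are

$$
\begin{gathered}
(12)=\sqrt{15},\quad(23)=2,\quad(24)=2\chi_\nu,\quad(34)=2\chi_\pi,\quad(36)=\sqrt7,\quad(45)=\sqrt3,\\
(46)=\sqrt{4/7}\,\chi_\nu,\quad(56)=\sqrt{12/7}\,\chi_\pi,\quad(22),(44),(66)=\big(1,-\tfrac37,\tfrac{11}7\big)\chi_\pi\chi_\nu .
\end{gathered}
$$

In units of $\xi_2/2$, $M$ has diagonal $(0,2,2,1,3,0)$ and off-diagonal elements $(23)=-2$ and $(45)=-\sqrt3$. The $\xi_1$ and $\xi_3$ terms vanish on these states, because no $d_\pi d_\nu$ pair has odd angular momentum. In MeV,

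$$
H=\begin{pmatrix}0&-.891&0&0&0&0\\-.891&2.507&-.700&-.460&0&0\\0&-.700&2.300&.414&0&-.609\\0&-.460&.414&3.121&-.606&-.174\\0&0&0&-.606&3.450&.271\\0&0&-.609&-.174&.271&4.445\end{pmatrix}.
$$

The lowest eigenvalue is $-0.307$ MeV, with eigenvector $(1,\,.345,\,.090,\,.037,\,.005,\,.013)/1.062$. Doubling or removing $M$ changes the NMEs by about 1%.

## Appendix B: Pair Amplitudes

The SDI eigenvectors are $\beta_{ab}=1/(\epsilon_a+\epsilon_b-E_J)$, where $E_J$ is the lowest root of $\sum G_{ab}\beta_{ab}=1/A_1$. We take the energies $\epsilon_a$ and strengths $A_1$ from Appendix B of Ref. [2].

For ¹³⁶Xe, $A_1=0.222$ MeV for protons and $0.163$ MeV for neutron holes. This gives $(E_0,E_2)=(-1.664,-0.384)$ and $(-1.678,-0.457)$ MeV, respectively. The splittings, 1.280 and 1.221 MeV, reproduce the $2^+$ energies of ¹³⁴Te and ¹³⁰Sn.

Let $\alpha_j=\beta_{jj}$ for $J=0$. Let $e_n$ be the elementary symmetric polynomials in the numbers $\alpha_j^2$, each repeated $j+\frac12$ times. A condensate of $n$ pairs has squared norm $n!^2e_n$. An added pair blocks one of these slots if $J=0$, and two if $J=2$. With superscripts marking the omitted slots, the transfer amplitudes between normalized states are

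$$
x_j=\frac{\alpha_j\,e_n^{(j)}}{\sqrt{e_ne_{n+1}}}\quad(J=0),\qquad x_{ab}=\frac{\beta_{ab}\,e_n^{(ab)}}{\sqrt{e_n\sum G\beta^2e_n^{(ab)}}}\quad(J=2).
$$

For ¹³⁶Xe the protons have $n=2$, with $e_2=1.4501$ and $e_3=0.6241$, and the neutron holes have $n=0$.

**Table V.** Amplitudes $x_j$ for $J=0$.

| 50–82 shell | $s_{1/2}$ | $d_{3/2}$ | $d_{5/2}$ | $g_{7/2}$ | $h_{11/2}$ |
|---|---|---|---|---|---|
| Xe, π ($n=2$) | .1951 | .2261 | .3844 | .5751 | .2052 |
| Xe, ν ($n=0$) | .2496 | .3484 | .1172 | .0893 | .3219 |
| Te, π ($n=1$) | .147 | .171 | .302 | .548 | .155 |
| Te, ν ($n=2$) | .420 | .514 | .220 | .169 | .494 |
| Mo, ν ($n=3$) | .441 | .392 | .547 | .529 | .246 |

| 28–50 shell | $p_{1/2}$ | $p_{3/2}$ | $f_{5/2}$ | $g_{9/2}$ |
|---|---|---|---|---|
| Ge, π ($n=2$) | .402 | .580 | .554 | .252 |
| Ge, ν ($n=3$) | .492 | .407 | .359 | .562 |
| Mo, π ($n=3$) | .479 | .409 | .354 | .563 |

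The 28–50 shell also needs $p_p^2=z(z-5)^2/30$ and $p_f^2=z^3/105$.

**Table VI.** Amplitudes for $J=2$ in ¹³⁶Xe.

| Pair | $G$ | $Gx^\pi$ | $Gx^\nu$ |
|---|---|---|---|
| $g_{7/2}^2$ | .9524 | .5201 | .0634 |
| $d_{5/2}^2$ | .6857 | .1467 | .0645 |
| $d_{3/2}^2$ | .4000 | .0434 | .3101 |
| $h_{11/2}^2$ | 1.4685 | .1422 | .8745 |
| $s_{1/2}d_{3/2}$ | .8000 | .0793 | .3592 |
| $s_{1/2}d_{5/2}$ | 1.2000 | .1485 | .1740 |
| $d_{3/2}d_{5/2}$ | .3429 | .0482 | .0575 |
| $d_{3/2}g_{7/2}$ | 2.0571 | .2671 | .2521 |
| $d_{5/2}g_{7/2}$ | .2286 | .0569 | .0178 |

## Appendix C: Radial Integrals

For $h=D_X^n$ with $n=1,\dots,4$ and $u=m_Xr$,

$$
V_h=m_X^3e^{-u}\Big\{\frac1u,\ \frac12,\ \frac{1+u}8,\ \frac{3+3u+u^2}{48}\Big\}.
$$

Every other form factor reduces to these through

$$
q^2D_X=m_X^2(1-D_X),\qquad D_XD_Y=\frac{m_Y^2D_X-m_X^2D_Y}{m_Y^2-m_X^2}.
$$

Table VII gives the basic integrals over Eq. (12). We used the trapezoidal rule, with steps of 0.2 fm up to 3.2 fm and 0.4 fm beyond.

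**Table VII.** Basic integrals, with $I_T$ in fm⁻².

| $h$ | $I_s^=$ | $I_s^\times$ | $I_t^=$ | $I_t^\times$ | $I_T^=$ | $I_T^\times$ |
|---|---|---|---|---|---|---|
| $D_A$ | .1504 | .1410 | .0058 | −.0085 | .341 | −.500 |
| $D_A^2$ | .2616 | .2465 | .0138 | −.0203 | .510 | −.749 |
| $D_A^3$ | .3301 | .3124 | .0218 | −.0321 | .559 | −.824 |
| $D_A^4$ | .3674 | .3491 | .0289 | −.0426 | .549 | −.812 |
| $D_V$ | .2099 | .1976 | .0111 | −.0163 | .416 | −.610 |
| $D_V^2$ | .3225 | .3057 | .0234 | −.0345 | .525 | −.773 |
| $D_V^3$ | .3676 | .3501 | .0336 | −.0497 | not needed | not needed |
| $D_V^4$ | .3768 | .3602 | .0413 | −.0613 | .444 | −.660 |
| $D_\pi$ | .1663 | .1515 | .0382 | −.0544 | .1129 | −.1647 |
| $D_\pi^2$ | .0829 | .0684 | .0279 | −.0374 | .0230 | −.0316 |

As an example, these give $I_s^=[D_\pi D_A^4]=0.1589$ and $I_s^=[D_\pi^2D_A^4]=0.0776$. The corresponding triplet integrals are 0.0396 and 0.0271. The parity-conserving $P'P'$ entry of Table II is therefore

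$$
C\,\frac{m_\pi^2}{m_p^2}\,(3\times0.0813-0.0125)=0.427 .
$$

The monopole term removed by isospin restoration involves the overlaps $\sum G_{ab}x^\pi_{ab}x^\nu_{ab}\,b^3\!\int R_a^2R_b^2R^2dR$ at zero range. They equal 0.1264 for $J=0$ and 0.0285 for $J=2$. Weighting them as in Eq. (11) and multiplying by $C\int r^2f^2V_{D_V^4}\,dr=0.885\,C$ gives 7.4.

The relative D wave of a $0^+$ pair follows from the term of $K_0$ that is linear in $|\mathbf r_1\times\mathbf r_2|^2$. The construction of Sec. III B applies with $L=2$ and an overall factor $4y^2/45$. The polynomials $p_l^2$ for $s,d,g,h$ are replaced by

$$
\frac{z(z^2-10z+35)}{15},\quad\frac{z(z^2+14z-49)}{105},\quad-\frac{12z^3}{945},\quad-\frac{20z^4}{10395}.
$$

At small $y$ this adds $0.09y^2$ to $\rho_s^=$ and $-0.07y^2$ to $\rho_s^\times$. The effect on the NMEs is below 1%.
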